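\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Nonhomogeneous Gaussian matrices]{Nonhomogeneous Gaussian matrices,\\
one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lata{\l}a, van Handel and Youssef determined, up to universal constants,
the Schatten $p$-norms of a symmetric matrix with independent centered
Gaussian entries of arbitrary variances. We give a short and self-contained
proof of their theorem for all $2\le p\le\infty$, including the case
$p=\infty$ conjectured by Lata{\l}a. We delete the rows one at a time, and
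bound the effect of each deletion on the large singular values by a moment
whose order is adapted to the deleted row. This one step replaces the
H\"older inequalities on graphs, the complex interpolation, the Gaussian
process bound and the multiscale decomposition of the original proof.
\end{abstract}

\maketitle

\section{Introduction and main results}

The classical way to bound the norm of a random matrix is to compute the
trace of one of its high powers. This works well when all parts of the
matrix look alike. When the variances of the entries live on many different
scales, however, no single power need suit the whole matrix, and the
resulting bounds acquire a spurious dependence on the dimension. The aim of
this paper is to show that the difficulty disappears if each row is given
its own power.

Throughout, $X$ denotes an $n\times n$ symmetric matrix with entries
$X_{ij}=b_{ij}g_{ij}$. The coefficients $b_{ij}=b_{ji}\ge0$ are arbitrary,
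and $g_{ij}=g_{ji}$, $i\ge j$, are independent standard Gaussian variables.
To each row we attach the numbers
$$
	\sigma_i:=\Bigg(\sum_j b_{ij}^2\Bigg)^{1/2},\qquad\quad
	m_i:=\max_j b_{ij}.
$$
The Schatten norm $\|X\|_{S_p}$ is the $\ell_p$-norm of the singular values
of $X$. Lata{\l}a, van Handel and Youssef showed that its size is
determined by the two vectors $\sigma=(\sigma_i)$ and $m=(m_i)$.

\begin{thm}[{\cite[Theorem 1.1]{LvHY18}}]
\label{thm:main}
Label the rows and columns of $X$ so that $m_1\ge\cdots\ge m_n$. For every
real $2\le p<\infty$,
\begin{align}
\label{eq:moment}
	(\E\|X\|_{S_p}^p)^{1/p} &\asymp
	\|\sigma\|_p+\sqrt{p}\,\|m\|_p,\\
\label{eq:schatten}
	\E\|X\|_{S_p} &\asymp
	\|\sigma\|_p+\max_{i\le e^p}m_i\sqrt{\log i}
	+\sqrt{p}\,\Bigg(\sum_{i\ge e^p}m_i^p\Bigg)^{1/p},
\end{align}
while the operator norm satisfies
\begin{equation}
\label{eq:op}
	\E\|X\|_{S_\infty}\asymp\|\sigma\|_\infty+\max_i m_i\sqrt{\log i}.
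\end{equation}
None of the implied constants depends on $n$, $p$ or $(b_{ij})$.
\end{thm}

We will prove all three two-sided estimates from first principles. Our
route passes through a bound on the number $N_X(t)$ of singular values of
$X$ that exceed $t$, in which the parameter $p$ does not appear.

\begin{thm}
\label{thm:count}
For every $t>0$,
$$
	\E N_X(12t)\le 2\card\{i:\sigma_i>t\}+\sum_i e^{-t^2/m_i^2}.
$$
\end{thm}

\subsection{Probabilistic formulation}

Let $R_i:=(\sum_jX_{ij}^2)^{1/2}$ be the Euclidean length of the $i$th row.
All lower bounds in Theorem \ref{thm:main} will be proved for the smaller
random variable $\|R\|_p$ in place of $\|X\|_{S_p}$. We therefore also
recover the form
\begin{equation}
\label{eq:prob}
	\E\|X\|_{S_p}\asymp\E\|R\|_p,\qquad 2\le p\le\infty,
\end{equation}
of the result of \cite{LvHY18}, whose case $p=\infty$ had been conjectured
by Lata{\l}a (cf.\ \cite{Lat05}). Theorem \ref{thm:count} suggests why
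such a comparison should hold uniformly in $p$: on average and up to
constants, $X$ has no more large singular values than it has long rows. We
make this precise in Corollary \ref{cor:rows}.

\subsection{Main ideas of the proof}

Using the moment method, Bandeira and van Handel \cite{BvH16} proved the
dimension-dependent estimate
\begin{equation}
\label{eq:bvh}
	\E\|X\|_{S_\infty}\lesssim\|\sigma\|_\infty+\|m\|_\infty\sqrt{\log n}.
\end{equation}
In \cite{LvHY18}, two separate arguments lead from there to Theorem
\ref{thm:main}. The moment bound \eqref{eq:moment} is obtained for even $p$
by sorting closed walks according to their shape, reducing the resulting
graphs to trees, and proving a H\"older-type inequality on trees; complex
interpolation supplies the other values of $p$. For \eqref{eq:op}, the
indices are rearranged so that $X$ splits into diagonal blocks of doubly
exponential sizes and a remainder. The blocks are handled by
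\eqref{eq:bvh}, and the remainder by a Gaussian process estimate of van
Handel \cite{vH17}.

The operator norm has since been revisited as a special case of
$\ell_p\to\ell_q$ norms. Lata{\l}a and Strzelecka \cite{LS25} prove
\eqref{eq:op} without spectral methods, while retaining the block
decomposition. Bednorz, Martynek and Meller \cite{BMM26} propose an
argument by generic chaining, which they describe as a candidate proof. In
another direction, Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang
\cite{BKNPW26} found a very short proof of a generalization of
\eqref{eq:bvh} by means of creation and annihilation operators. This
simplifies the starting point, but leaves the passage from \eqref{eq:bvh}
to Theorem \ref{thm:main} to be made.

It is this passage that we shorten. Fix a level $\tau>0$ and consider the
total excess of the singular values over that level,
$$
	F_\tau(X):=\Tr[(|X|-\tau)_+].
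$$
Delete the rows and columns of $X$ one by one, in decreasing order of
$m_i$. A deletion can only lower the singular values. Hence the
\emph{decrement} of $F_\tau$ is controlled by the \emph{decrement} of
$\Tr[X^{2q}]$, and we may choose $q$ afresh at each step. The latter
decrement involves only the closed walks that visit the deleted index, so
it carries no factor $n$. Moreover, when the turn of row $i$ comes, all
remaining coefficients are at most $m_i$. For
$\tau\ge6\|\sigma\|_\infty$, the moment estimate behind \eqref{eq:bvh},
with $q$ of order $\tau^2/m_i^2$, then bounds the expected decrement by
$\tau e^{-c\tau^2/m_i^2}$. Summing over $i$ gives Theorem \ref{thm:excess}
below, from which all the upper bounds follow in a few lines.

To our knowledge, this way of varying the order of the moment (Lemma
\ref{lem:delete} and its use in Theorem \ref{thm:excess}) is new. The other
ingredients are not. Proposition \ref{prop:local} is a form of the moment
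estimate of \cite{BvH16}, and the proof we include is the argument of
\cite[section 2]{BKNPW26} specialized to independent entries. Comparing a
matrix with its minors is a standard device (see, e.g., \cite{Tao12}), as
is discarding heavy rows \cite{FO05}. The splitting at the index $e^p$ and
the use of $\|R\|_p$ for the lower bounds are taken from \cite{LvHY18}.

\subsection{Overview and notation}

Section \ref{sec:trace} contains the core of the argument and the proof of
Theorem \ref{thm:count}. Theorem \ref{thm:main} is deduced in section
\ref{sec:norm}. Section \ref{sec:compl} records two byproducts that are not
needed for the proof.

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants. We
abbreviate $\|X\|:=\|X\|_{S_\infty}$, set $e^{-t^2/0}:=0$, and exclude the
trivial case where all $b_{ij}$ vanish. To \emph{delete} an index means to
replace the corresponding row and column by zeros. This produces a random
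matrix of the same type, and increases none of the numbers $\sigma_i,m_i$.
We write $X^{(i)}$ for the result of deleting all indices smaller than $i$,
so that $X^{(1)}=X$ and $X^{(i)}=0$ for $i>n$.

Only textbook facts are used without proof. The singular values
$s_1\ge\cdots\ge s_n$ satisfy, by the min-max principle,
\begin{equation}
\label{eq:minmax}
	s_k(PMP)\le s_k(M),\qquad\quad
	N_M(t)\le N_{M'}(t)+\rank(M-M')
\end{equation}
for any matrices $M,M'$ and orthogonal projection $P$. Of independent
standard Gaussian variables $g_1,g_2,\ldots$ we need the integration by
parts formula and the estimates
\begin{equation}
\label{eq:gauss}
	(\E|g_1|^p)^{1/p}\gtrsim\sqrt{p}\quad(p\ge2),\qquad\quad
	\E\max_{l\le k}|g_l|\gtrsim\sqrt{\log(k+1)}.
\end{equation}

\section{Trace estimates}
\label{sec:trace}

All upper bounds in Theorems \ref{thm:main} and \ref{thm:count} rest on one
inequality for the excess $F_\tau(X)=\sum_k(s_k(X)-\tau)_+$.

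\begin{thm}
\label{thm:excess}
If $t>0$ and $t\ge\|\sigma\|_\infty$, then
$$
	\E F_{6t}(X)\le 6t\sum_i e^{-t^2/m_i^2}.
$$
\end{thm}

\subsection{Proof of Theorem \ref{thm:excess}}

We first estimate the effect of a single deletion. What matters is that the
left-hand side below does not depend on $q$.

\begin{lem}
\label{lem:delete}
Let $X'$ be obtained from $X$ by deleting the index $i$. For every $\tau>0$
and every integer $q\ge1$,
$$
	\E F_\tau(X)-\E F_\tau(X')\le\tau^{1-2q}\,\E[(X^{2q})_{ii}].
$$
\end{lem}

\begin{proof}
The function $\psi(x):=x^{2q}/(2q\tau^{2q-1})-(x-\tau)_+$ is nondecreasing
on $[0,\infty)$, because $(x/\tau)^{2q-1}\ge1_{x>\tau}$. By
\eqref{eq:minmax} we have $s_k(X')\le s_k(X)$, and therefore
$\psi(s_k(X'))\le\psi(s_k(X))$ for every $k$. Summing over $k$ and
rearranging gives
$$
	F_\tau(X)-F_\tau(X')\le
	\frac{\Tr[X^{2q}]-\Tr[(X')^{2q}]}{2q\tau^{2q-1}}.
$$
For $u\in\{1,\ldots,n\}^{2q}$, let
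$w(u):=\E[X_{u_1u_2}X_{u_2u_3}\cdots X_{u_{2q}u_1}]$. This is a product of
moments of centered Gaussian variables, so $w(u)\ge0$. Consequently
$$
	\E\Tr[X^{2q}]-\E\Tr[(X')^{2q}]
	=\sum_{u:\,i\in\{u_1,\ldots,u_{2q}\}}w(u)
	\le\sum_{r=1}^{2q}\,\sum_{u:\,u_r=i}w(u)
	=2q\,\E[(X^{2q})_{ii}],
$$
where the last step uses the invariance of $w$ under cyclic shifts.
\end{proof}

The second ingredient is a moment bound that sees only the largest of the
$\sigma_i$ and of the $m_i$. Its proof is given in section \ref{sec:local}.

\begin{prop}
\label{prop:local}
For every index $i$ and every integer $q\ge1$,
$$
	\E[(X^{2q})_{ii}]\le
	\big(4\|\sigma\|_\infty^2+8(q-1)\|m\|_\infty^2\big)^q.
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:excess}]
Relabel the indices so that $m_1\ge\cdots\ge m_n$. Then every coefficient
of $X^{(i)}$ is at most $m_i$. We apply Lemma \ref{lem:delete} and
Proposition \ref{prop:local} to $X^{(i)}$, with an integer $q_i\ge1$ of our
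choice, and obtain
\begin{equation}
\label{eq:step}
	\E F_\tau(X^{(i)})-\E F_\tau(X^{(i+1)})\le
	\tau\bigg(\frac{4\|\sigma\|_\infty^2+8(q_i-1)m_i^2}{\tau^2}\bigg)^{q_i}.
\end{equation}
If $m_i=0$, the left-hand side vanishes. Otherwise, for $\tau=6t$ and
$q_i=\lceil t^2/m_i^2\rceil$, the numerator is at most $12t^2$, so the
right-hand side is at most $6t\,3^{-q_i}\le6t\,e^{-t^2/m_i^2}$. Summing
over $i=1,\ldots,n$ proves the theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}
\label{sec:local}

As in \cite{BKNPW26}, we let $X$ act on vectors of polynomials in the
variables $(g_{ij})_{i\ge j}$. Denote by $\partial_{ij}=\partial_{ji}$ the
derivative with respect to $g_{ij}$. By Gaussian integration by parts, its
adjoint for the inner product $\E[hh']$ on polynomials is
$\partial_{ij}^*=g_{ij}-\partial_{ij}$. The product rule gives
$\partial_{il}\partial_{ij}^*=1_{j=l}+\partial_{ij}^*\partial_{il}$, that
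is,
\begin{equation}
\label{eq:ccr}
	\E[\partial_{ij}^*h\,\partial_{il}^*h']
	=1_{j=l}\,\E[hh']+\E[\partial_{il}h\,\partial_{ij}h'].
\end{equation}
The symmetric operator
$\sum_{i\ge j}\partial_{ij}^*\partial_{ij}
=\sum_{i\ge j}(g_{ij}\partial_{ij}-\partial_{ij}^2)$ multiplies a monomial
by its degree, up to terms of lower degree. Its eigenvalues on the space of
polynomials of degree at most $k$ thus lie in $\{0,\ldots,k\}$, whence
\begin{equation}
\label{eq:degree}
	\sum_{i\ge j}\E[(\partial_{ij}h)^2]\le k\,\E[h^2]
	\qquad\text{if }\deg h\le k.
\end{equation}

For vectors $f=(f_1,\ldots,f_n)$ of polynomials, put
$\|f\|_{L^2}^2:=\sum_j\E[f_j^2]$ and
$$
	(Af)_i:=\sum_jb_{ij}\partial_{ij}^*f_j,\qquad\quad
	(A^*f)_i:=\sum_jb_{ij}\partial_{ij}f_j.
$$
These operators are adjoint to each other, and $Xf=Af+A^*f$. Suppose that
all entries of $f$ have degree at most $q-1$, and let
$L^2_q:=\|\sigma\|_\infty^2+2(q-1)\|m\|_\infty^2$. Using \eqref{eq:ccr},
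then $|xy|\le(x^2+y^2)/2$, and finally \eqref{eq:degree}, we find
\begin{align*}
	\|Af\|_{L^2}^2
	&=\sum_{i,j}b_{ij}^2\,\E[f_j^2]
	+\sum_{i,j,l}b_{ij}b_{il}\,\E[\partial_{il}f_j\,\partial_{ij}f_l]\\
	&\le\|\sigma\|_\infty^2\|f\|_{L^2}^2
	+\|m\|_\infty^2\sum_j\sum_{i,l}\E[(\partial_{il}f_j)^2]
	\le L_q^2\,\|f\|_{L^2}^2.
\end{align*}
As $A^*$ does not raise degrees, this bound also applies with $A^*f$ in
place of $f$, so
$$
	\|A^*f\|_{L^2}^2=\langle f,AA^*f\rangle_{L^2}
	\le L_q\|f\|_{L^2}\|A^*f\|_{L^2}.
$$
Thus $\|Xf\|_{L^2}\le2L_q\|f\|_{L^2}$. Let $e_i$ be the $i$th coordinate
vector. Taking successively $f=e_i,Xe_i,\ldots,X^{q-1}e_i$ yields
$\E[(X^{2q})_{ii}]=\|X^qe_i\|_{L^2}^2\le(4L_q^2)^q$. \qed

\subsection{Proof of Theorem \ref{thm:count}}

Let $Y$ be obtained from $X$ by deleting every index $i$ with $\sigma_i>t$.
Each deletion is a perturbation of rank at most two, and each singular
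value of $Y$ above $12t$ contributes at least $6t$ to $F_{6t}(Y)$. By
\eqref{eq:minmax},
$$
	N_X(12t)\le\rank(X-Y)+N_Y(12t)
	\le2\card\{i:\sigma_i>t\}+\frac{F_{6t}(Y)}{6t}.
$$
Now take expectations and apply Theorem \ref{thm:excess} to $Y$. \qed

\section{Norm estimates}
\label{sec:norm}

In this section we prove Theorem \ref{thm:main}. Assume that
$m_1\ge\cdots\ge m_n$, and define
$$
	\mu:=\max_im_i\sqrt{\log i},\qquad
	k:=\lceil e^p\rceil,\qquad
	Q:=\sqrt{p}\,\Bigg(\sum_{i\ge k}m_i^p\Bigg)^{1/p},
$$
the last two for $2\le p<\infty$ only. Note that
$k^{1/p}\le(2e^p)^{1/p}\le4$. For $k\le i\le n$, the interval $[k,i]$
contains at least $i/k$ integers, so that
$$
	4Q\ge4\sqrt{p}\,(i/k)^{1/p}m_i\ge\sqrt{p}\,i^{1/p}m_i
	\ge m_i\sqrt{\log i}.
$$
The restriction $i\le e^p$ in \eqref{eq:schatten} may therefore be dropped,
and \eqref{eq:schatten} is equivalent to
\begin{equation}
\label{eq:schatten2}
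	\E\|X\|_{S_p}\asymp\|\sigma\|_p+\mu+Q.
\end{equation}

\subsection{The upper bounds}

For the moments, we integrate Theorem \ref{thm:count}:
$$
	\E\|X\|_{S_p}^p=12^p\int_0^\infty pt^{p-1}\,\E N_X(12t)\,dt
	\le12^p\big(2\|\sigma\|_p^p+\Gamma(1+\tfrac p2)\|m\|_p^p\big).
$$
Since $\Gamma(1+\frac p2)^{1/p}\lesssim\sqrt p$, this is the upper bound in
\eqref{eq:moment}.

For the operator norm, take $t=\max(\|\sigma\|_\infty,\sqrt2\,\mu)$ in
Theorem \ref{thm:excess}. Then $e^{-t^2/m_i^2}\le i^{-2}$ for every $i$,
and the upper bound in \eqref{eq:op} follows from
$$
	\E\|X\|\le6t+\E F_{6t}(X)\le6t\Bigg(1+\sum_{i\ge1}\frac1{i^2}\Bigg)
	\le16t.
$$

Finally, $X-X^{(k)}$ has rank at most $2(k-1)\le2e^p$ and operator norm at
most $2\|X\|$, so its $S_p$-norm is at most $8\|X\|$. Applying the operator
norm bound to $X$ and the moment bound to $X^{(k)}$, whose first $k-1$ rows
vanish, we get
$$
	\E\|X\|_{S_p}\le8\,\E\|X\|+(\E\|X^{(k)}\|_{S_p}^p)^{1/p}
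	\lesssim\|\sigma\|_p+\mu+Q.
$$
This is the upper bound in \eqref{eq:schatten2}.

\subsection{The lower bounds}

The spectral theorem and Jensen's inequality give
$R_i^p=((X^2)_{ii})^{p/2}\le(|X|^p)_{ii}$ for $2\le p<\infty$. Hence
$\|R\|_p\le\|X\|_{S_p}$, also in the limit $p=\infty$, and it is enough to
bound $\|R\|_p$ from below.

By convexity of norms,
$\E R_i\ge(\sum_j(\E|X_{ij}|)^2)^{1/2}=\sqrt{2/\pi}\,\sigma_i$ and
\begin{equation}
\label{eq:lowsigma}
	\E\|R\|_p\ge\|\E R\|_p\gtrsim\|\sigma\|_p,\qquad2\le p\le\infty.
\end{equation}
For each $i$ choose $j(i)$ with $b_{ij(i)}=m_i$, so that
$R_i\ge m_i|g_{ij(i)}|$. Then \eqref{eq:gauss} gives
$(\E\|R\|_p^p)^{1/p}\gtrsim\sqrt p\,\|m\|_p$. Together with
\eqref{eq:lowsigma}, this proves \eqref{eq:moment}.

No Gaussian variable occurs more than twice in the list $(g_{ij(i)})_i$.
Any $d$ terms of the list thus include at least $d/2$ independent ones, and
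\eqref{eq:gauss} implies
\begin{equation}
\label{eq:block}
	\E\max_{r-d<i\le r}R_i\gtrsim m_r\sqrt{\log d},
	\qquad1\le d\le r\le n.
\end{equation}
The choice $d=r$ shows that $\E\|R\|_p\ge\E\|R\|_\infty\gtrsim\mu$.
Together with \eqref{eq:lowsigma}, this proves \eqref{eq:op}.

It remains to produce the term $Q$. We cut the indices into consecutive
blocks of length $k$ and keep the longest row in each complete block.
Convexity of the $\ell_p$-norm and \eqref{eq:block} with $d=k$ yield
$$
	\E\|R\|_p\ge
	\Bigg(\sum_{1\le l\le n/k}\Big(\E\max_{(l-1)k<i\le lk}R_i\Big)^p\Bigg)^{1/p}
	\gtrsim\sqrt p\,\Bigg(\sum_{1\le l\le n/k}m_{lk}^p\Bigg)^{1/p}
	\ge\frac{Q}{k^{1/p}}\ge\frac Q4,
$$
where we used that $m_i\le m_{lk}$ for $lk\le i<(l+1)k$. This establishes
\eqref{eq:schatten2}, and with it Theorem \ref{thm:main} and
\eqref{eq:prob}. \qed

\section{Complements}
\label{sec:compl}

\subsection{Large singular values and long rows}

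Theorem \ref{thm:count} can be stated without reference to the coefficients
$b_{ij}$.

\begin{cor}
\label{cor:rows}
We have $\E N_X(24t)\lesssim\E\card\{i:R_i>t\}$ for every $t>0$.
\end{cor}

\begin{proof}
As $\E R_i^2=\sigma_i^2$ and $\E R_i^4\le3\sigma_i^4$, the Paley--Zygmund
inequality gives $\PP[R_i>t]\ge\frac3{16}$ whenever $\sigma_i>2t$. In
addition, $\PP[R_i>t]\ge\PP[m_i|g_{ij(i)}|>t]\gtrsim e^{-4t^2/m_i^2}$.
Insert both bounds in Theorem \ref{thm:count}, applied with $2t$ in place
of $t$.
\end{proof}

\subsection{The leading constant}

Our bound on the operator norm does not split $X$ into pieces by the
triangle inequality. It therefore preserves the constant $2$ in the leading
term, which Wigner matrices show to be optimal.

\begin{cor}
Suppose that $m_1\ge\cdots\ge m_n$, and let
$\nu:=\max_im_i\sqrt{\log(i+1)}$. For every $\varepsilon>0$ there is a
constant $C_\varepsilon$, depending on $\varepsilon$ alone, such that
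$$
	\E\|X\|\le(2+\varepsilon)\|\sigma\|_\infty+C_\varepsilon\nu.
$$
\end{cor}

\begin{proof}
Define $\delta>0$ by $2(1+\delta)^2=2+\varepsilon$, and choose
$\alpha=\alpha(\delta)$ so large that
$\sum_{i\ge1}(1+\delta)^{-2\alpha\log(i+1)}\le\delta$. In \eqref{eq:step},
take
$$
	q_i=\lceil\alpha\log(i+1)\rceil,\qquad\quad
	\tau=(1+\delta)\big(4\|\sigma\|_\infty^2+8\alpha\nu^2\big)^{1/2}.
$$
Since $(q_i-1)m_i^2\le\alpha\nu^2$, the right-hand side of \eqref{eq:step}
is at most $\tau(1+\delta)^{-2q_i}$. Summing over $i$ gives
$\E F_\tau(X)\le\delta\tau$, and hence
$\E\|X\|\le(1+\delta)\tau\le
(1+\delta)^2(2\|\sigma\|_\infty+\sqrt{8\alpha}\,\nu)$.
\end{proof}

\end{document}
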